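\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\LM}{LM}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Zbar}{\overline{\mathbb{Z}}}

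\title{Unitary braid group representations and the Long--Moody construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $B_n$ be the braid group on $n$ strands. We study the representations of $B_n$ that can be built from representations with finite image by iterating the Long--Moody construction, allowing tensor products, subquotients, and arbitrary complex parameters. We show that in any such representation, the eigenvalues of every braid are integral over the ring generated by the eigenvalues of one standard generator and their inverses. In particular, for every $n\geq 3$ there are irreducible unitary representations of $B_n$ that cannot be built in this way. This gives a negative answer to a question of Birman--Brendle and Bigelow--Tian. The answer stays negative if any countable set of further representations is allowed as input.
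\end{abstract}

\maketitle

\section{Introduction}\label{section:intro}

Fix $n\geq 2$. Let $B_n$ be the braid group, with standard generators $\sigma_1,\dots,\sigma_{n-1}$, and let $P_n\subset B_n$ be the pure braid group. Number the strands of $B_{n+1}$ from $0$ to $n$. The braids whose underlying permutation fixes $0$ form a semidirect product $F_n\rtimes B_n$, where $F_n$ is the free group of motions of the strand $0$ around the others. Its pure subgroup is $F_n\rtimes P_n=P_{n+1}$. Given a representation $V$ of $F_n\rtimes B_n$, or of $P_{n+1}$, set
$$\LM(V):=I\otimes_{\Z[F_n]}V\simeq V^{\oplus n},$$
where $I\subset \Z[F_n]$ is the augmentation ideal. The diagonal action makes $\LM(V)$ a representation of $B_n$, or of $P_n$. This is the \emph{Long--Moody construction} \cite{long}.

Before applying $\LM$ one may twist $V$ by a character, so each step introduces new complex parameters. One step, starting from the trivial representation, gives the Burau and Gassner representations. Further steps, followed by passage to subquotients, give the homological representations of Lawrence, among them the Lawrence--Krammer--Bigelow representation. Many of these are unitary for suitable values of the parameters. Birman and Brendle \cite{birman-brendle} asked whether every finite-dimensional unitary representation of $B_n$ arises from the construction, and the question was taken up by Bigelow and Tian \cite{bigelow-tian}. We answer it by finding a constraint that every output of the construction satisfies.

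\subsection{Main results}\label{subsection:main}
The question needs to be made precise, since it has a trivial answer if arbitrary inputs are allowed. Indeed, if $F_n$ acts trivially on $V$, then $V$ is a summand of $\LM(V)$. So we restrict the inputs, and are generous about the operations.

\begin{definition}\label{defn:obtained}
Let $S$ be a set of representations of pure braid groups. Consider the smallest class of representations of the groups $P_n$, for all $n$, which contains $S$ and all one-dimensional representations, and is closed under:
\begin{enumerate}
\item direct sums, tensor products, and duals;
\item pullback along the homomorphisms that relabel the strands, forget a strand, add a trivial strand, or double a strand;
\item the Long--Moody construction;
\item subquotients and extensions.
\end{enumerate}
We say the members of this class are \emph{obtained from $S$}. A representation of $B_n$ is obtained from $S$ if its restriction to $P_n$ is.
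\end{definition}

Relabeling means conjugation by an element of $B_n$. As the definition only involves restrictions to pure braid groups, it covers the construction for full and mixed braid groups, and also induction from $P_n$ to $B_n$.

Our main result is the following.

\begin{theorem}\label{thm:integral}
Let $V$ be a representation of $B_n$ obtained from the set of all representations with finite image. Let $\lambda_1,\dots,\lambda_r$ be the eigenvalues of $\sigma_1$ on $V$. Then every eigenvalue of every braid on $V$ is integral over $\Z[\lambda_1^{\pm1},\dots,\lambda_r^{\pm1}]$.
\end{theorem}

The parameters used to build $V$ are arbitrary complex numbers, and there may be many more of them than $\dim V$. The point of the theorem is that they contribute nothing that cannot be seen on $\sigma_1$. For arbitrary inputs we prove the analogous statement with algebraic dependence in place of integral dependence.

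\begin{theorem}\label{thm:algebraic}
Let $k\subset\C$ be a field and $S$ a set of representations with matrix entries in $k$. Let $V$ be a representation of $B_n$ obtained from $S$, and let $\lambda_1,\dots,\lambda_r$ be the eigenvalues of $\sigma_1$ on $V$. Then every eigenvalue of every braid on $V$ is algebraic over $k(\lambda_1,\dots,\lambda_r)$.
\end{theorem}

Both theorems are proved in \S\ref{subsection:proofs}. In \S\ref{section:unitary} we deduce the answer to the question.

\begin{corollary}\label{cor:main}
Let $n\geq3$.
\begin{enumerate}
\item There is an irreducible unitary representation of $B_n$, on which $\sigma_1^6$ acts trivially, that is not obtained from the representations with finite image. For $n=3,4$ there is one of dimension $6$.
\item For every countable set $S$, there is a unitary representation of $B_n$ that is not obtained from $S$ and is irreducible on every subgroup of finite index.
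\end{enumerate}
\end{corollary}

The representation in (1) is explicit. On three strands we can say more. In each dimension $d\geq 6$, almost every member of a natural family of unitary representations of $B_3$ is missed (Corollary~\ref{cor:B3}). For $P_3$, the construction reaches all irreducible representations with given local monodromy exactly in the rigid case (Corollary~\ref{cor:rigid}).

\begin{remark}\label{rmk:homological}
The groups $H_j(F_n,V)$ are obtained from $S$ whenever $V$ is, by \eqref{eqn:four-term} below. Iterating with the Leray spectral sequence, the same holds for the twisted homology of configuration spaces of points in the punctured plane. By Poincar\'e duality it also holds for their Borel--Moore homology. So our results apply to all homological representations of this kind.
\end{remark}

\begin{remark}
If the $\lambda_i$ are roots of unity, the proof of Theorem~\ref{thm:integral} shows that the composition factors of $V$ can be built with all parameters equal to roots of unity.
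\end{remark}

\subsection{Previous work}\label{subsection:previous}
The question has been approached from braid theory and from differential equations, and our method comes from the study of cohomology jump loci. We describe the relevant work in each area.

\subsubsection{The Long--Moody construction}
The construction was introduced by Long \cite{long}, from joint work with Moody. Long also studied the Hermitian forms it preserves. Bigelow and Tian \cite{bigelow-tian} generalized it, and Souli\'e \cite{soulie} made it into a functor. This literature concerns the representations that the construction does produce. We know of no earlier example of a unitary representation proved to be out of its reach.

\subsubsection{Middle convolution}
Katz \cite{katz} showed that every irreducible rigid local system on a punctured line is built from one of rank one by twisting and middle convolution. Dettweiler and Reiter \cite{dettweiler-reiter} gave a version for tuples of matrices. Hiroe and Negami \cite{hiroe-negami} showed that middle convolution is essentially a quotient of the Long--Moody construction. Recent developments include a version for Lie algebra representations \cite{hiroe}, a version for hyperplane arrangements \cite{adachi-hiroe}, and criteria for the output to have finite image \cite{negami}.

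Middle convolution preserves rigidity, so Katz's operations alone cannot produce a non-rigid local system from one of rank one. The operations of Definition~\ref{defn:obtained} do not preserve rigidity, and a different invariant is needed.

\subsubsection{Absolute sets and periodic pencils}
Simpson \cite{simpson} proved that cohomology jump loci of rank one local systems are unions of torsion cosets, by comparing their Betti and de Rham descriptions. Budur and Wang \cite{budur-wang} developed this into a theory of absolute sets, compatible with the standard functors on constructible sheaves. Proposition~\ref{prop:linear} is a form of Simpson's argument, and Proposition~\ref{prop:equivariance} is a case of the compatibility studied by Budur and Wang. We include proofs of both.

We also use the classical fact that Gauss--Manin connections are unchanged by integer shifts of their exponents. Etingof and Varchenko \cite{etingof-varchenko} study this periodicity systematically.

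\subsection{Sketch of proof}
Every irreducible representation obtained from $S$ is a composition factor of some member $\rho_t$ of a family parametrized by a torus $(\C^\times)^m$. Since $m$ is unbounded, a count of parameters gives no information. We show instead that in each family, only \emph{finitely many} composition factors have prescribed eigenvalues on the standard generators of $P_n$. This is Theorem~\ref{thm:technical}.

Write $t=e^{2\pi i s}$. The matrices of $\rho_t$ depend algebraically on $t$, while the corresponding differential equations depend algebraically on $s$. The locus where a factor with the prescribed eigenvalues occurs is therefore algebraic in both coordinates, which forces it to be linear in $s$. Along this locus the factor defines a rational map to a moduli space of connections with \emph{fixed} exponents. This map is invariant under integer translations of $s$, and a periodic rational map is constant.

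For inputs with finite image, the Gelfond--Schneider theorem controls the position of the locus. We may then move along it to a point whose coordinates are roots of monomials in the prescribed eigenvalues. This gives integrality.

\subsection{Notation}\label{subsection:notation}
Representations are finite-dimensional and complex, and $[V]$ is the class of $V$ in the Grothendieck group. We set $e(a)=\exp(2\pi i a)$, and also write $e:\C^m\to(\C^\times)^m$ for the map applying $e$ to each coordinate. A \emph{coset} in $(\C^\times)^m$ is a translate of a subtorus. It is a \emph{torsion coset} if it contains a point of finite order. We write $\Zbar$ for the ring of algebraic integers.

We regard $P_n$ as the fundamental group of
$$X_n=\{(z_1,\dots,z_n)\in\C^n\mid z_i\neq z_j\text{ for }i\neq j\},$$
a variety defined over $\Q$. It is generated by the standard loops $A_{ij}$ around the hyperplanes $z_i=z_j$, each of which is conjugate in $B_n$ to $\sigma_1^2$. Their product, in the standard order, is the central full twist $\Delta^2$.

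Let $K\subset\C$ be countable and algebraically closed, and let $W$ be an irreducible variety over $K$. A complex point of $W$ is \emph{$K$-generic} if it lies on no proper closed subvariety defined over $K$. The $K$-generic points form one orbit under $\Aut(\C/K)$, and they are dense in $W(\C)$ for the Euclidean topology.

\section{Regular connections, field automorphisms, and subvarieties of tori}\label{section:prelim}
Here we collect the facts we need about the action of $\Aut(\C)$ on differential equations.

\subsection{Preliminaries on regular connections}\label{subsection:connections}
By Deligne's Riemann--Hilbert correspondence \cite[II.5.9]{deligne}, representations of $P_n$ are equivalent to algebraic flat connections on $X_n$ with regular singularities. An automorphism $\alpha$ of the field $\C$ acts on such connections by base change. We write $V\mapsto V^\alpha$ for the resulting operation on isomorphism classes of representations. It applies $\alpha$ to the coefficients of the differential equation, and not to the entries of the monodromy matrices.

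Fix an affine line in $\C^n$, defined over $\Q$ and in general position, and write its intersection with $X_n$ as $\mathbb{P}^1\setminus D$. By the Zariski--Lefschetz theorem, $\pi_1(\mathbb{P}^1\setminus D)\to P_n$ is surjective. Loops around the finite points of $D$ map to conjugates of the $A_{ij}$, and a loop around $\infty$ maps to $\Delta^{-2}$.

\begin{lemma}\label{lemma:basic}
Let $\alpha\in\Aut(\C)$ and let $V$ be a representation of $P_n$.
\begin{enumerate}
\item The operation $V\mapsto V^\alpha$ preserves dimensions, exact sequences, and irreducibility. It commutes with direct sums, tensor products, duals, and pullback along morphisms $X_{n'}\to X_n$ defined over $\Q$.
\item Let $g$ be $\Delta^2$ or one of the $A_{ij}$. If $g$ has eigenvalues $e(a_1),\dots,e(a_r)$ on $V$, then it has eigenvalues $e(\alpha a_1),\dots,e(\alpha a_r)$ on $V^\alpha$.
\item There is a countable field $K$ such that $V^\alpha\simeq V$ for all $\alpha\in\Aut(\C/K)$. If $V$ has finite image, we may take $K=\Qbar$.
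\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) holds because base change has these properties. For (2), restrict the connection to $\mathbb{P}^1\setminus D$ and choose a logarithmic extension to $\mathbb{P}^1$. The eigenvalues of the local monodromy are the numbers $e(-b)$, for $b$ an eigenvalue of the residue, and base change replaces $b$ by $\alpha b$.

For (3), every algebraic connection is defined over a countable field. An irreducible connection with finite monodromy group $G$ is cut out, by an idempotent of $\Qbar[G]$, from the direct image of the trivial connection on an \'etale $G$-cover of $X_n$. This cover and its $G$-action are defined over $\Qbar$.
\end{proof}

\subsection{Connections with fixed exponents}
\begin{definition}
The \emph{type} of an irreducible representation of $P_n$ consists of the characteristic polynomials of the $A_{ij}$ and the scalar by which $\Delta^2$ acts.
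\end{definition}

If the representation has dimension $r$, then the $r$-th power of this scalar is the product of the determinants of the $A_{ij}$.

\begin{lemma}\label{lemma:moduli}
For each type $\tau$ there are a countable field $K_\tau$ and a quasi-projective $K_\tau$-scheme $M_\tau$ with the following properties. The operations $V\mapsto V^\alpha$, for $\alpha\in\Aut(\C/K_\tau)$, preserve the set of isomorphism classes of irreducible representations of type $\tau$. Moreover, this set admits an $\Aut(\C/K_\tau)$-equivariant injection into $M_\tau(\C)$.
\end{lemma}
\begin{proof}
Let $K_\tau$ be the algebraic closure of the field generated by the eigenvalues occurring in $\tau$ and their preimages under $e$. The first claim follows from Lemma~\ref{lemma:basic}.

Restrict a representation of type $\tau$ to $\mathbb{P}^1\setminus D$, and take the unique logarithmic extension whose residues have eigenvalues with real part in $[0,1)$ \cite[II.5.4]{deligne}. These eigenvalues depend only on $\tau$ and lie in $K_\tau$. Hence the rank and degree of the extension depend only on $\tau$, and its formation commutes with $\Aut(\C/K_\tau)$.

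As $\pi_1(\mathbb{P}^1\setminus D)$ surjects onto $P_n$, this logarithmic connection determines the representation. It is also irreducible, hence stable. By Nitsure \cite{nitsure}, stable logarithmic connections of fixed rank and degree have a quasi-projective coarse moduli scheme. It is a geometric invariant theory quotient, defined over $K_\tau$ since $(\mathbb{P}^1,D)$ is. We take $M_\tau$ to be this scheme.
\end{proof}

\subsection{Sets that are algebraic in two ways}
We will use two theorems from transcendence theory. The first is the Ax--Lindemann theorem, a consequence of \cite[Theorem 3]{ax}: if $W\subset\C^m$ is an irreducible algebraic variety, then the Zariski closure of $e(W)$ is a coset. The second is the Gelfond--Schneider theorem, in the form that if $a$ and $e(a)$ are both algebraic, then $a\in\Q$.

\begin{proposition}\label{prop:linear}
Let $K\subset\C$ be countable and algebraically closed. Let $R\subset(\C^\times)^m$ be a constructible set defined over $K$, such that $e^{-1}(R)\subset\C^m$ is stable under $\Aut(\C/K)$.
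\begin{enumerate}
\item Each irreducible component of the Zariski closure $\overline R$ is a coset $e(W)$, where $W\subset\C^m$ is an affine subspace defined over $K$ and parallel to a linear subspace defined over $\Q$.
\item If $K=\Qbar$, then $R$ is a finite Boolean combination of torsion cosets.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $Z$ be a component of $\overline R$. Choose a connected complex submanifold $B$ of an open subset of $\C^m$ which $e$ maps isomorphically onto a Euclidean open subset of $Z$ contained in $R$. There are only countably many polynomials over $K$. So by the Baire category theorem there is a point $s\in B$ such that each of them that vanishes at $s$ vanishes on $B$.

Let $W$ be the smallest closed subvariety of $\C^m$ defined over $K$ and containing $s$. It is irreducible and contains $B$. Its $K$-generic points are conjugate to $s$, so they lie in $e^{-1}(R)$. They are dense in $W$, whence $e(W)\subset\overline R$. The Zariski closure of $e(W)$ is a coset contained in $\overline R$ and containing $Z$, so it equals $Z$.

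Now $e^{-1}(Z)$ is a countable disjoint union of translates of a rational subspace of dimension $\dim Z$. The variety $W$ lies in one of them and has dimension at least $\dim Z$. So it equals that translate, which proves (1).

Suppose $K=\Qbar$. If $\ell$ is an integral linear form with constant value $a$ on $W$, then $a$ is algebraic because $W$ is defined over $\Qbar$. Also $e(a)$ is algebraic because $Z$ is defined over $\Qbar$. Thus $a\in\Q$. It follows that $W$ has a rational point, so $Z$ is a torsion coset.

Finally, $e^{-1}(Z)=W+\Z^m$ is stable under $\Aut(\C/\Qbar)$. So $\overline R\setminus R$ satisfies the hypotheses of the proposition and has smaller dimension than $R$. Part (2) follows by induction.
\end{proof}

\section{Long--Moody families}\label{section:families}
We now put the representations of Definition~\ref{defn:obtained} into families, and determine how $\Aut(\C)$ acts on them.

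\subsection{Definitions}
The ideal $I$ is a free $\Z[F_n]$-module of rank $n$. So operations (1)--(3) of Definition~\ref{defn:obtained} make sense for representations on finite free modules over any commutative ring, and they commute with extension of scalars. Over $\C$ they are exact.

\begin{definition}
A \emph{universal character} of $P_n$ is a character sending the $A_{ij}$ to distinct variables. An \emph{$S$-family} is a representation
$$\rho:P_n\to\GL_N(\C[t_1^{\pm1},\dots,t_m^{\pm1}])$$
built from finitely many members of $S$ and universal characters by finitely many applications of operations (1)--(3). We write $\rho_t$ for its specialization at $t\in(\C^\times)^m$.
\end{definition}

If the members of $S$ have entries in a subring $A\subset\C$, then $\rho$ has entries in $A[t_1^{\pm1},\dots,t_m^{\pm1}]$. If they have finite image, we may and do choose bases so that $A=\Zbar$.

\subsection{Basic properties}
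\begin{lemma}\label{lemma:families}
Every irreducible representation of $P_n$ obtained from $S$ is a composition factor of $\rho_t$, for some $S$-family $\rho$ and some $t$.
\end{lemma}
\begin{proof}
Consider the class of representations all of whose composition factors have this property. It contains $S$ and all characters, and is closed under subquotients and extensions. It is closed under operations (1)--(3) because they are exact. For tensor products, we use disjoint sets of variables in the two families.
\end{proof}

\begin{lemma}\label{lemma:strand}
Let $\iota:P_n\to P_{n+1}$ add a trivial strand or double a strand. Then $(\iota^*V)^\alpha\simeq\iota^*(V^\alpha)$ for every representation $V$ of $P_{n+1}$ and every $\alpha\in\Aut(\C)$.
\end{lemma}
\begin{proof}
We use Deligne's tangential restriction \cite[\S15]{deligne-P1}. Call the new point $z_0$. Put $w=1/z_0$ if $\iota$ adds a trivial strand, and $w=z_0-z_i$ if it doubles the $i$-th strand. In the coordinates $(w,z_1,\dots,z_n)$, adjoin to $X_{n+1}$ the divisor $Y=\{w=0\}\simeq X_n$. A punctured tubular neighborhood of $Y$ has fundamental group $P_n\times\Z$, and $P_n$ maps to $P_{n+1}$ by $\iota$.

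Extend the connection attached to $V$ to a connection $(E,\nabla)$ with a logarithmic pole along $Y$, such that no two eigenvalues of the residue differ by a nonzero integer. Write $\nabla=\nabla'+A\,dw/w$, where $\nabla'$ involves only the $dz_j$. Then $(E|_Y,\nabla')$ is a flat connection on $X_n$. It is regular, because $(E,\nabla)$ extends to a logarithmic connection on a normal crossings compactification on which $dw/w$ is logarithmic.

We claim that its monodromy is $\iota^*V$. Pull back the connection attached to $\iota^*V$ to the tubular neighborhood, and add to it $L\,dw/w$. Here $L$ is the horizontal endomorphism such that $e(-L)$ is the monodromy around $Y$ and the eigenvalues of $L$ are those of the residue of $\nabla$. The result has the same monodromy and exponents as $(E,\nabla)$. So the two are isomorphic by the uniqueness in \cite[II.5.4]{deligne}, and restricting to $Y$ gives the claim.

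Thus $\iota^*$ is given by an algebraic construction on connections. Both the coordinate $w$ and the condition on the residue are preserved by $\alpha$, so the lemma follows.
\end{proof}

\begin{lemma}\label{lemma:LM}
We have $[\LM(V)^\alpha]=[\LM(V^\alpha)]$ for every representation $V$ of $P_{n+1}$ and every $\alpha\in\Aut(\C)$.
\end{lemma}
\begin{proof}
Let $\iota$ add a trivial strand. Tensoring $0\to I\to\Z[F_n]\to\Z\to0$ with $V$ over $\Z[F_n]$ gives an exact sequence of representations of $P_n$:
\begin{equation}\label{eqn:four-term}
0\to H_1(F_n,V)\to\LM(V)\to\iota^*V\to H_0(F_n,V)\to0.
\end{equation}
The group $H_j(F_n,V)$ is dual to $H^j(F_n,V^\vee)$. So by Lemmas~\ref{lemma:basic} and~\ref{lemma:strand}, it is enough to show that $V\mapsto H^j(F_n,V)$ commutes with $\alpha$.

The forgetful map $X_{n+1}\to X_n$ is the complement of $n+1$ disjoint sections of $\mathbb{P}^1\times X_n\to X_n$. Its fibers are aspherical with fundamental group $F_n$. By Deligne's comparison and regularity theorems \cite[II.6--7]{deligne}, the $j$-th relative algebraic de Rham cohomology of the connection attached to $V$ is a regular connection with monodromy $H^j(F_n,V)$. Algebraic de Rham cohomology commutes with base change along $\alpha$.
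\end{proof}

\begin{proposition}\label{prop:equivariance}
Let $\rho$ be an $S$-family. There is a countable algebraically closed field $K\subset\C$ such that $\rho$ has entries in $K[t_1^{\pm1},\dots,t_m^{\pm1}]$ and
\begin{equation}\label{eqn:equivariance}
[(\rho_{e(s)})^\alpha]=[\rho_{e(\alpha s)}]\qquad\text{for all }s\in\C^m,\ \alpha\in\Aut(\C/K).
\end{equation}
If the members of $S$ have finite image, we may take $K=\Qbar$.
\end{proposition}
\begin{proof}
Only finitely many members of $S$ are used to build $\rho$. Choose $K$ to contain their entries and the fields given for them by Lemma~\ref{lemma:basic}(3). Then \eqref{eqn:equivariance} holds for these constant families. It holds for universal characters by Lemma~\ref{lemma:basic}(2).

Operations (1)--(3) are exact, so they act on Grothendieck groups. There they commute with $\alpha$, by Lemmas~\ref{lemma:basic}(1), \ref{lemma:strand} and~\ref{lemma:LM}. Hence they preserve \eqref{eqn:equivariance}.
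\end{proof}

\section{Composition factors of fixed type}\label{section:technical}

\subsection{Counting composition factors}\label{subsection:counting}
Fix an $S$-family $\rho$ of rank $N$. For a type $\tau$ and an integer $c\geq1$, set
$$R_{\tau,c}=\{t\in(\C^\times)^m\mid\rho_t\text{ has exactly $c$ composition factors of type }\tau\}.$$
Here and below, composition factors are counted with multiplicity.

The existence of a composition series with exactly $c$ quotients of type $\tau$ is a first-order condition on the matrices $\rho_t(A_{ij})$ and the eigenvalues in $\tau$. By Chevalley's theorem, $R_{\tau,c}$ is therefore constructible. It is defined over any field containing these eigenvalues and the coefficients of $\rho$.

\begin{lemma}\label{lemma:closed}
Let $V$ be an irreducible representation of $P_n$ and let $b\geq1$. The set of $t$ such that $V$ occurs at least $b$ times as a composition factor of $\rho_t$ is Zariski closed.
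\end{lemma}
\begin{proof}
The condition says that there are $\rho_t$-stable subspaces
$$U_1\subset U_1'\subset\cdots\subset U_b\subset U_b'\subset\C^N$$
with $\dim U_j'/U_j=\dim V$ and $\Hom_{P_n}(V,U_j'/U_j)\neq0$ for each $j$. For each of the finitely many choices of dimensions, this is a closed condition on the product of the torus with a flag variety. Flag varieties are projective, so the image in the torus is closed.
\end{proof}

\subsection{The main technical result}
\begin{theorem}\label{thm:technical}
Let $Z$ be an irreducible component of $\overline{R_{\tau,c}}$. There are irreducible representations $V_1,\dots,V_c$ of type $\tau$ such that $V_1\oplus\cdots\oplus V_c$ is a summand of the semisimplification of $\rho_t$ for every $t\in Z$.

In particular, as $t$ ranges over $(\C^\times)^m$, only finitely many irreducible representations of type $\tau$ occur as composition factors of $\rho_t$.
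\end{theorem}
\begin{proof}
Choose $K$ as in Proposition~\ref{prop:equivariance}, large enough to contain the field $K_\tau$ of Lemma~\ref{lemma:moduli}. Then $R_{\tau,c}$ is constructible and defined over $K$. For $\alpha\in\Aut(\C/K)$, the operation $V\mapsto V^\alpha$ permutes the irreducible representations of type $\tau$. So \eqref{eqn:equivariance} shows that $e^{-1}(R_{\tau,c})$ is stable under $\Aut(\C/K)$.

By Proposition~\ref{prop:linear}, we have $Z=e(W)$ for an affine subspace $W$ defined over $K$ and parallel to a rational subspace $U$. The set $R_{\tau,c}$ contains a nonempty open subset of $Z$. Hence $e^{-1}(R_{\tau,c})$ contains one $K$-generic point of $W$, and therefore all of them.

For $s\in W$ a $K$-generic point, let
$$\Phi(s)\in(\Sym^cM_\tau)(\C)$$
be the point given by the $c$ composition factors of $\rho_{e(s)}$ of type $\tau$. By \eqref{eqn:equivariance} and Lemma~\ref{lemma:moduli},
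$$\Phi(\alpha s)=\alpha\Phi(s)\qquad\text{for all }\alpha\in\Aut(\C/K).$$
Fix one such point $s$. Then $\Phi(s)$ is fixed by $\Aut(\C/K(s))$, so it is a point with coordinates in $K(s)$, the function field of $W$. It thus defines a rational map
$$\varphi:W\dashrightarrow\Sym^cM_\tau$$
over $K$. By equivariance, $\varphi$ agrees with $\Phi$ at every $K$-generic point.

We claim that $\varphi$ is constant. For $u\in U\cap\Z^m$, the point $s+u$ is $K$-generic in $W$, and $e(s+u)=e(s)$. Hence
$$\varphi(s+u)=\Phi(s+u)=\Phi(s).$$
Since $U$ is rational, the points $s+u$ are Zariski dense in $W$. This proves the claim.

Let $V_1,\dots,V_c$ be the representations making up $\Phi(s)$. By the injectivity in Lemma~\ref{lemma:moduli}, their sum is a summand of the semisimplification of $\rho_{e(s')}$ for every $K$-generic $s'\in W$. These points $e(s')$ are dense in $Z$, so Lemma~\ref{lemma:closed} gives the same conclusion at every point of $Z$.

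If $t\in R_{\tau,c}\cap Z$, then $V_1,\dots,V_c$ account for all composition factors of $\rho_t$ of type $\tau$. We have $c\leq N$, and each $\overline{R_{\tau,c}}$ has finitely many components. This gives the last assertion.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:integral} and~\ref{thm:algebraic}}\label{subsection:proofs}
Every braid has a positive power in $P_n$, and each $A_{ij}$ is conjugate to $\sigma_1^2$. So in both proofs we may replace $V$ by a composition factor of its restriction to $P_n$, and the $\lambda_i$ by the set $\Lambda$ of eigenvalues of the $A_{ij}$ on this factor. By Lemma~\ref{lemma:families}, $V$ is then a composition factor of $\rho_t$ for some $S$-family $\rho$ and some $t$. Let $\tau$ be its type.

\begin{proof}[Proof of Theorem~\ref{thm:algebraic}]
Let $k'$ be the algebraic closure of $k(\Lambda)$ in $\C$. It contains the scalar by which $\Delta^2$ acts on $V$. This time, let $\beta\in\Aut(\C/k')$ act on the entries of the matrices. It carries $V$ to a composition factor of $\rho_{\beta(t)}$, which again has type $\tau$.

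By Theorem~\ref{thm:technical}, each value of the character of $V$ thus has a finite orbit under $\Aut(\C/k')$, and so lies in $k'$. Applying this to the powers of a braid shows that its eigenvalues lie in $k'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
Let $\Gamma\subset\C^\times$ be the group of numbers having a positive power in the group generated by $\Lambda$. It contains all roots of unity and the scalar by which $\Delta^2$ acts. Its elements are integral over $\Z[\Lambda^{\pm1}]$. Choose $c$ with $t\in R_{\tau,c}$, and a component $Z$ of $\overline{R_{\tau,c}}$ containing $t$. We will show that $Z$ meets $\Gamma^m$.

Let $r=\dim V$ and $M=r\binom n2+1$. A point $\mu\in(\C^\times)^M$ determines a type $\tau(\mu)$, by listing $r$ eigenvalues for each $A_{ij}$ and one for $\Delta^2$. Set
$$\widetilde R=\{(t',\mu)\in(\C^\times)^{m+M}\mid t'\in R_{\tau(\mu),c}\}.$$
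As in \S\ref{subsection:counting}, this set is constructible and defined over $\Qbar$. Its preimage under $e$ is stable under $\Aut(\C/\Qbar)$, by Proposition~\ref{prop:equivariance} and Lemma~\ref{lemma:basic}(2). So it is a finite Boolean combination of torsion cosets, by Proposition~\ref{prop:linear}(2).

Now specialize $\mu$ to a point of $\Gamma^M$ with $\tau(\mu)=\tau$. We find that $R_{\tau,c}$ is a finite Boolean combination of sets of the form $\{x\mid x^u=\gamma\}$, with $u\in\Z^m$ and $\gamma\in\Gamma$. Hence $Z$ is an irreducible component of an intersection of such sets.

After a monomial change of coordinates, this intersection is given by equations $x_1^{d_1}=\gamma_1,\dots,x_l^{d_l}=\gamma_l$, with $d_j\geq1$ and $\gamma_j\in\Gamma$. On $Z$ the first $l$ coordinates are constants in $\Gamma$ and the others are free. So $Z$ contains a point $t'\in\Gamma^m$.

By Theorem~\ref{thm:technical}, $V$ is a composition factor of $\rho_{t'}$. The entries of $\rho_{t'}$ lie in the ring generated by $\Zbar$ and $\Gamma$, which is integral over $\Z[\Lambda^{\pm1}]$. So every eigenvalue of every matrix $\rho_{t'}(g)$ is integral over $\Z[\Lambda^{\pm1}]$.
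\end{proof}

\section{Unitary representations}\label{section:unitary}
We now construct unitary representations that violate these constraints. Recall that $A_{12}A_{13}A_{23}=\Delta^2$ in $P_3$, and that $P_3/\langle\Delta^2\rangle$ is free on $A_{12}$ and $A_{13}$. So any pair $x,y\in\GL_r(\C)$ defines a representation of $P_3$ by
$$A_{12}\mapsto x,\qquad A_{13}\mapsto y,\qquad A_{23}\mapsto(xy)^{-1}.$$
For $n\geq3$, let $V_{x,y}$ be its pullback to $P_n$ under the map forgetting all strands but the first three. The remaining $A_{ij}$ act trivially on $V_{x,y}$.

\subsection{An explicit example}
\begin{proof}[Proof of Corollary~\ref{cor:main}(1)]
Let $a=(3+4i)/5$, which has absolute value $1$ and is not an algebraic integer. Set
$$x=\begin{pmatrix}0&0&1\\1&0&0\\0&1&0\end{pmatrix},\qquad
d=\begin{pmatrix}a&0&0\\0&a^{-1}&0\\0&0&1\end{pmatrix},\qquad y=xd.$$
The representation $V_{x,y}$ is unitary. It is irreducible, since $d$ has distinct eigenvalues and $x$ permutes its eigenlines transitively. As $\det d=1$, we have $x^3=y^3=(xy)^3=1$.

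Let $V$ be an irreducible summand of the representation of $B_n$ induced from $V_{x,y}$. It is unitary, and its restriction to $P_n$ contains $V_{x,y}$ by Frobenius reciprocity. Every $B_n$-conjugate of $\sigma_1^2$ is conjugate in $P_n$ to some $A_{ij}$, so $\sigma_1^6$ acts trivially on $V$. On the other hand, $A_{12}^{-1}A_{13}$ has the eigenvalue $a$. By Theorem~\ref{thm:integral}, $V$ is not obtained from the representations with finite image.

If $n=3$, then $V$ factors through the quotient of $B_3$ by the relations $\Delta^2=\sigma_1^6=1$. This is the $(2,3,6)$ triangle group $\Z^2\rtimes\Z/6\Z$. A character of $\Z^2$ of infinite order has trivial stabilizer in $\Z/6\Z$. Since $V$ has infinite image, it therefore has dimension $6$.

For $n=4$, pull this representation back along the surjection $B_4\to B_3$ sending $\sigma_1,\sigma_2,\sigma_3$ to $\sigma_1,\sigma_2,\sigma_1$. The pullback violates Theorem~\ref{thm:integral} for the same reason.
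\end{proof}

\subsection{Countably many inputs}
\begin{proof}[Proof of Corollary~\ref{cor:main}(2)]
Let $k$ be a countable algebraically closed field containing the entries of the members of $S$. Almost every pair $(x,y)\in\SU(3)^2$ generates a dense subgroup of $\SU(3)$ and is a $k$-generic point of $\SL_3\times\SL_3$. Fix such a pair.

The traces of words in $x,y$ generate a field of transcendence degree $16-8=8$ over $k$. Indeed, they separate conjugacy classes of irreducible pairs, and these classes have dimension $8$. The eigenvalues of $x$, $y$ and $xy$ generate an extension $L/k$ of transcendence degree at most $6$. So some $g\in P_n$ has an eigenvalue on $V_{x,y}$ that is transcendental over $L$. As $g$ acts with determinant $1$, some ratio of two of its eigenvalues is also transcendental over $L$.

Let $\phi_1:P_n\to\PU(3)$ be the projectivization of $V_{x,y}$. Let $\phi_1,\dots,\phi_q$ represent the $B_n$-conjugates of $\phi_1$, up to continuous automorphisms of $\PU(3)$. Each has dense image, so by Goursat's lemma
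$$(\phi_1,\dots,\phi_q):P_n\to\PU(3)^q$$
has dense image. Conjugation by a braid permutes the $\phi_j$ up to automorphisms, and by density it induces a unique continuous automorphism of $\PU(3)^q$. This gives a homomorphism $B_n\to\Aut(\PU(3))\wr\mathfrak S_q$, and hence a unitary representation of $B_n$ on
$$V=\mathfrak{sl}_3(\C)^{\otimes q}.$$
The closure of the image of any subgroup of finite index contains the connected group $\PU(3)^q$, which acts irreducibly on $V$.

The eigenvalues of $\sigma_1^2$ on $V$ are products of ratios of eigenvalues of $x$, $y$ and $xy$, so they lie in $L$. Each $\phi_j(g)$ has the eigenvalue $1$ on $\mathfrak{sl}_3(\C)$. Hence every ratio of eigenvalues of $g$ on $V_{x,y}$ is an eigenvalue of $g$ on $V$. One of these is transcendental over $L$, so $V$ is not obtained from $S$, by Theorem~\ref{thm:algebraic}.
\end{proof}

\subsection{Three strands}
Write $B_3=\langle u,v\mid u^2=v^3\rangle$, so that $\sigma_1=v^{-1}u$. For $d\geq 6$, fix conjugacy classes $C_2,C_3\subset\mathrm{U}(d)$ of elements of orders $2$ and $3$. Choose them so that the multiplicities $a_1,a_2$ and $b_1,b_2,b_3$ of their eigenvalues are as nearly equal as possible. Each point of $C_2\times C_3$ defines a unitary representation of $B_3$.

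\begin{corollary}\label{cor:B3}
Let $S$ be countable and $d\geq6$. Almost every point of $C_2\times C_3$ defines an irreducible representation of $B_3$ that is not obtained from $S$.
\end{corollary}
\begin{proof}
Take $k$ as above. Almost every point is $k$-generic in the product of the corresponding conjugacy classes of $\GL_d(\C)$. By Westbury's criterion, this product contains irreducible pairs if $a_i+b_j\leq d$ for all $i,j$; see \cite{adriaenssens-lebruyn}. This holds here, so a generic pair is irreducible. Its traces therefore generate an extension of $k$ of transcendence degree
$$1+d^2-\sum a_i^2-\sum b_j^2\ \geq\ 1+d^2-\frac{d^2+1}{2}-\frac{d^2+2}{3}\ =\ \frac{d^2-1}{6}\ >\ d-1.$$
The product of the eigenvalues of $\sigma_1$ is a root of unity, so they generate an extension of transcendence degree at most $d-1$. Now apply Theorem~\ref{thm:algebraic}.
\end{proof}

We have $P_3=F\times\langle\Delta^2\rangle$, where $F=\langle A_{13},A_{23}\rangle$ is the fundamental group of the curve $z_1=0$, $z_2=1$ in $X_3$. So an irreducible representation of $P_3$ restricts to an irreducible local system on $\mathbb{P}^1\setminus\{0,1,\infty\}$, which determines it up to a character. We call the representation \emph{rigid} if this local system is determined by the conjugacy classes of its local monodromies.

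\begin{corollary}\label{cor:rigid}
Let $V$ be an irreducible representation of $P_3$.
\begin{enumerate}
\item If $V$ is rigid, then it is obtained from the empty set.
\item If $V$ is not rigid, there are uncountably many irreducible representations on which $\Delta^2$ and the $A_{ij}$ have the same conjugacy classes as on $V$. Only countably many of them are obtained from any given countable set $S$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), Katz's theorem \cite{katz,dettweiler-reiter} says that $V|_F$ is built from a local system of rank one by twists and middle convolutions $\MC_\lambda$, passing through irreducible local systems. So it is enough to realize $\MC_\lambda$ by our operations.

Let $V'$ be a representation of $P_3$. Pull it back along $(z_0,z_1,z_2,z_3)\mapsto(z_1,z_2,z_0)$. Twist by the character with value $\lambda$ on $A_{03}$ and $1$ on the other generators, and call the result $V''$. By the cohomological definition of middle convolution, $\MC_\lambda(V'|_F)$ is a subrepresentation of $H^1(F_3,V'')|_F$. If $V'$ is obtained from the empty set, then so is $H^1(F_3,V'')$, by \eqref{eqn:four-term} and duality. This proves (1).

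For (2), the irreducible local systems with the same local monodromies as $V|_F$ form a smooth variety. Its dimension is that of the parabolic cohomology group $H^1(\mathbb{P}^1,j_*\operatorname{End}(V|_F))$, where $j$ is the inclusion of the punctured line. This group is nonzero by \cite[Theorem 1.1.2]{katz}. Letting $\Delta^2$ act by the same scalar as on $V$ gives the first claim.

There are only countably many $S$-families. So the second claim follows from Lemma~\ref{lemma:families} and Theorem~\ref{thm:technical}.
\end{proof}

Irreducible local systems of rank at most $2$ on $\mathbb{P}^1\setminus\{0,1,\infty\}$ are rigid. So the representation $V_{x,y}$ in the proof of Corollary~\ref{cor:main}(1) has the least possible dimension for a counterexample on $P_3$.

\begin{remark}
We do not determine the least dimension of a counterexample for $B_3$. By Tuba and Wenzl \cite{tuba-wenzl}, an irreducible representation of $B_3$ of dimension at most $5$ is determined up to finite ambiguity by the eigenvalues of $\sigma_1$, so Theorem~\ref{thm:algebraic} gives no obstruction there. Nor do we decide whether every representation with finite image is obtained from the empty set.
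\end{remark}

\end{document}
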